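\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mb}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\Sin}{\mathtt{Sin}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the norm asymptotics for random rectangular Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Onatski showed that the spectral norm of a $p\times n$ random Toeplitz matrix, divided by $\sqrt{p\log n}$, is asymptotically equal to the norm of a bilinear operator built from two sine kernels. We give a short proof. The main step is a deterministic inequality that bounds the norm of a Toeplitz matrix by the sine kernel constant times the largest $L^2$ norm of the symbol over a short arc. The rest uses textbook Gaussian inequalities, a martingale bound, and Lindeberg's replacement method. For entries with bounded moments of order $\gamma>2$, the argument gives convergence in $L^\gamma$ whenever $n/p=o(\log n)$. This range is wider than the original one, and we show that it cannot be enlarged.
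\end{abstract}

\section{Introduction and main results}\label{sec: intro}

The first-order behavior of the norm of a symmetric random Toeplitz matrix was determined by \cite{sen13}, who expressed the limit through the sine kernel. \cite{onatski25} obtained the corresponding law for rectangular non-symmetric matrices. We refer to these papers as SV13 and O25. Both proofs are long, and the second builds on the first. Here we prove the main theorem of O25, in a stronger form, by a short argument that uses no result from either paper.

Let $\{a_k\}_{k\in\Z}$ be independent real random variables such that, for some $\gamma>2$ and $A<\infty$,
\begin{equation}\label{moments}
\E a_k=0,\qquad \E a_k^2=1,\qquad \E|a_k|^\gamma\le A .
\end{equation}
For $p=p(n)\le n$, let $\mb T=\mb T_{p\times n}$ be the matrix with entries
\begin{equation}\label{def T}
\mb T_{ij}=a_{i-j},\qquad 0\le i<p,\quad 0\le j<n,
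\end{equation}
and let $\|\mb T\|$ be its spectral norm. For $u,w>0$, put
\[
\Sin_u(f)(x):=\int_\R\frac{\sin(u\pi(x-y))}{\pi(x-y)}f(y)\,\rmd y,
\qquad
K_{u,w}:=\sup_{\|f\|_2,\|g\|_2\le1}\|\Sin_u(f)\cdot\Sin_w(g)\|_2 .
\]
Thus $K_{u,w}$ is the bilinear operator norm denoted by $\|\Sin_{u,w}\|_{2\to2}$ in O25.

\begin{theorem}\label{main theorem}
Suppose that \eqref{moments} holds and that
\begin{equation}\label{regime}
\frac{n}{p\log n}\longrightarrow0 .
\end{equation}
Then, as $n\to\infty$,
\begin{equation}\label{main convergence}
\frac{\|\mb T_{p\times n}\|}{\sqrt{p\log n}}-K_{1,n/p}\longrightarrow0
\end{equation}
in $L^\gamma$, and hence in probability.
\end{theorem}

Theorem 1 of O25 gives \eqref{main convergence} in probability when $n/p=o(\log^\alpha n)$ for some $\alpha\in(0,1)$, and in $L^\gamma$ when $n/p$ is bounded. Theorem \ref{main theorem} contains both statements. It also gives $L^\gamma$ convergence for unbounded $n/p$, which O25 leaves open. The next result, which is not needed for Theorem \ref{main theorem}, shows that \eqref{regime} is the exact range of validity.

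\begin{theorem}\label{sharp theorem}
Under \eqref{moments}, if \eqref{main convergence} holds in probability, then \eqref{regime} holds.
\end{theorem}

We do not consider the circulant and symmetric variants that are also studied in O25.

Before SV13, \cite{meckes07} had found the order $\sqrt{n\log n}$ in the symmetric square case, and \cite{adamczak10} had shown that the norm concentrates around its mean. For rectangular matrices, \cite{adamczak13} bounded the mean by a multiple of $\sqrt n+\sqrt{p\log p}$. These results do not identify the constant. To find it, SV13 and O25 truncate the entries, embed the matrix in a circulant, discard the small eigenvalues of the circulant, and group the remaining ones into random blocks. They then need joint moderate deviation estimates, a limiting operator for the blocks, and a second moment argument with an invariance principle for rare events. O25 also needs a rearrangement argument for positive definite sequences, and a discretization of the ratio $p/n$.

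None of these steps occurs below. Our proof has three parts.
\begin{enumerate}
\item In $L^\gamma$, the norm is within $O(\sqrt n)$ of the \emph{expected} norm of a Gaussian Toeplitz matrix. This error is negligible under \eqref{regime}, so only a Gaussian mean has to be computed.
\item For the upper bound, we multiply the two test polynomials by a sliding window. The products are band-limited functions on $\R$, so the definition of $K_{u,w}$ applies to them directly. This gives a deterministic inequality (Lemma \ref{lem: localization}), which replaces the whole block construction.
\item For the lower bound, we modulate one fixed pair of test vectors. Parseval's identity supplies a number of order $p$ of nearly uncorrelated modulations, and the Sudakov--Fernique inequality finishes the proof.
\end{enumerate}

Several of the ideas have earlier sources. That the norm is governed by the $L^2$ mass of the symbol near a single frequency is the guiding heuristic of SV13 (Section 1.2). Averaging over translates of a window is the device behind the IMS localization formula \citep[Chapter 3]{cycon87}, although we have not seen Lemma \ref{lem: localization} itself. Modulated test vectors appear in \cite{meckes07}, together with a bound of \cite{kashin95} that compares the $\ell^2$ and $\ell^4$ norms of the coefficients. Our lower bound is a version of that argument which keeps the sharp constant. The reduction to a Gaussian mean combines the martingale method of \cite{yurinskii74} with the smoothed maximum of \cite{chatterjee05}. \cite{tropp26} also applies Lindeberg's method to the trace exponential, and \cite{brailovskaya24} prove far more general universality theorems. We prove the simple version that we need.

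Section \ref{sec: constant} collects the required properties of $K_{u,w}$. Sections \ref{sec: proof} and \ref{sec: sharp} prove Theorems \ref{main theorem} and \ref{sharp theorem}. The Technical Appendix contains the proof of the Gaussian reduction.

\section{Variational characterization of $K_{u,w}$}\label{sec: constant}

Write $e(\theta):=e^{2\pi\mathrm{i}\theta}$ and $\widehat U(s):=\int_\R U(\theta)e(-s\theta)\,\rmd\theta$, and let $\star$ denote convolution on $\R$ or on $\Z$. We say that $U\in L^2(\R)$ has \emph{bandwidth} $u$ if $\widehat U$ vanishes outside some interval of length $u$.

The following facts are known in equivalent forms. Part (iii) is the easy half of the comparison between the discrete and continuous problems in O25, which goes back to \cite{garsia69}. We include direct proofs.

\begin{proposition}\label{prop: constant}
\begin{description}
\item[(i)] $K_{u,w}$ is the supremum of $\|UV\|_2$ over unit vectors $U,V\in L^2(\R)$ of bandwidths $u$ and $w$. Equivalently, it is the supremum of $\|\phi\star\psi\|_2$ over unit vectors $\phi,\psi\in L^2(\R)$ vanishing outside $[0,u)$ and $[0,w)$.
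\item[(ii)] $K_{u,w}$ is nondecreasing in $u$ and $w$. Moreover, $K_{u,w}\le\sqrt u$ and $K_{cu,cw}=\sqrt c\,K_{u,w}$ for $c>0$.
\item[(iii)] For positive integers $p,n$, there are unit vectors $x\in\R^p$ and $y\in\R^n$ such that the numbers $h_k:=\sum_{i-j=k}x_iy_j$ satisfy
\[
|h_k|\le1,\qquad K_{p,n}^2\le\sum_kh_k^2\le p .
\]
\end{description}
\end{proposition}

\begin{proof}
(i) The Fourier transform of $\sin(u\pi\theta)/(\pi\theta)$ is the indicator of $[-u/2,u/2]$. So $\Sin_u$ is the orthogonal projection onto the functions whose Fourier transform vanishes outside this interval. Translating $\widehat U$ does not change $|U|$, so the position of the interval is irrelevant. The second formula follows from Plancherel's theorem, with $\phi=\widehat U$ and $\psi=\widehat V$.

(ii) Monotonicity follows from (i), and Young's inequality gives $\|\phi\star\psi\|_2\le\|\phi\|_1\le\sqrt u$. The unitary map $U\mapsto\sqrt c\,U(c\,\cdot)$ multiplies bandwidths by $c$. Applied to both $U$ and $V$, it multiplies $\|UV\|_2$ by $\sqrt c$.

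(iii) Let $I$ be the maximum of $\|x\star y\|_2$ over unit vectors $x,y\in\ell^2(\Z)$ supported on $p$ and $n$ consecutive integers. Since $|x\star y|\le|x|\star|y|$, it is attained at nonnegative vectors. Shifting them and reversing the order of $y$, we obtain $\sum_kh_k^2=I^2$. Cauchy--Schwarz gives $|h_k|\le1$, and Young's inequality gives $I\le\|x\|_1\le\sqrt p$.

It remains to show that $K_{p,n}\le I$. Take $\phi,\psi$ as in (i), with $u=p$ and $w=n$. For $r\in\R$, the sequences $\phi_r:=(\phi(r+i))_{i\in\Z}$ and $\psi_r:=(\psi(r+j))_{j\in\Z}$ are supported on $p$ and $n$ consecutive integers. Also,
\[
(\phi\star\psi)(s+k)=\int_0^1(\phi_r\star\psi_{s-r})_k\,\rmd r,\qquad s\in\R,\quad k\in\Z .
\]
By Minkowski's inequality and Cauchy--Schwarz,
\[
\Big(\sum_k|(\phi\star\psi)(s+k)|^2\Big)^{1/2}\le I\int_0^1\|\phi_r\|_2\|\psi_{s-r}\|_2\,\rmd r\le I\,\|\phi\|_2\|\psi\|_2=I .
\]
Squaring and integrating over $s\in[0,1]$ gives $\|\phi\star\psi\|_2\le I$.
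\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{sec: proof}

Put $N:=n+p\le2n$. Sums over $k$ run over the $N-1$ diagonals $-n<k<p$. We use two standard Gaussian inequalities.
\begin{description}
\item[(G1)] If $Q_1,\dots,Q_M$ are $\sigma$-Lipschitz functions of a standard Gaussian vector, then
\[
\E\max_l(Q_l-\E Q_l)\le\sigma\sqrt{2\log M}.
\]
This is Gaussian concentration combined with the maximal inequality for sub-Gaussian variables \citep[Theorem 5.5 and Section 2.5]{boucheron13}.
\item[(G2)] (Sudakov--Fernique.) If $(S_l)$ and $(S'_l)$ are centered Gaussian vectors with $\E(S_l-S_{l'})^2\ge\E(S'_l-S'_{l'})^2$ for all $l,l'$, then $\E\max_lS_l\ge\E\max_lS'_l$ \citep[Theorem 7.2.11]{vershynin18}.
\end{description}
We also recall that $\mu_M$, the expected maximum of $M$ independent standard normal variables, satisfies $\mu_M\sim\sqrt{2\log M}$ as $M\to\infty$.

\subsection{Reduction to a Gaussian mean}

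Let $\mb G$ be the matrix \eqref{def T} with the $a_k$ replaced by independent standard normal variables $g_k$. The following estimate is proved in the Technical Appendix.

\begin{proposition}\label{prop: reduction}
Under \eqref{moments}, there is a constant $C=C(\gamma,A)$ such that, for all $1\le p\le n$,
\[
\big\|\,\|\mb T\|-\E\|\mb G\|\,\big\|_{L^\gamma}\le C\sqrt n .
\]
\end{proposition}

Under \eqref{regime} we have $\sqrt n=o(\sqrt{p\log n})$. It therefore suffices to prove that
\begin{equation}\label{goal}
\frac{\E\|\mb G\|}{\sqrt{p\log n}}-K_{1,n/p}\longrightarrow0 .
\end{equation}
For the rest of this section, fix $\varepsilon\in(0,1)$ and set
\[
M:=\lfloor\varepsilon^2p/2\rfloor .
\]
Since $p\to\infty$, we may assume that $M\ge2$.

\subsection{Localization in frequency}

The next lemma involves no randomness.

\begin{lemma}\label{lem: localization}
Let $\mb T$ be any real matrix of the form \eqref{def T}, with symbol $f(\theta):=\sum_ka_ke(-k\theta)$. If $m,\delta>0$ and $\pi^2m\delta>2$, then
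\[
\Big(1-\frac{2}{\pi^2m\delta}\Big)\|\mb T\|\le K_{p+m,n+m}\,W,
\qquad\text{where}\quad
W:=\sup_{t\in\R}\Big(\int_{t-\delta}^{t+\delta}|f(\theta)|^2\,\rmd\theta\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For unit vectors $x\in\R^p$ and $y\in\R^n$, put $X(\theta):=\sum_ix_ie(i\theta)$ and $Y(\theta):=\sum_jy_je(-j\theta)$. Then
\[
x^\top\mb Ty=\int_0^1f(\theta)X(\theta)Y(\theta)\,\rmd\theta .
\]
Let $\omega(\theta):=\sin(m\pi\theta)/(\sqrt m\,\pi\theta)$. Its Fourier transform is $m^{-1/2}$ times the indicator of $[-m/2,m/2]$. Hence $\|\omega\|_2=1$, and
\[
\kappa:=\int_{-\delta}^\delta\omega^2\ge1-2\int_\delta^\infty\frac{\rmd\theta}{m\pi^2\theta^2}=1-\frac2{\pi^2m\delta}.
\]
For $t\in[0,1]$, define two functions of $\theta\in\R$:
\[
X_t(\theta):=X(t+\theta)\,\omega(\theta),\qquad Y_t(\theta):=Y(t+\theta)\,\omega(\theta).
\]
The Fourier transform of $X_t$ is a linear combination of $p$ consecutive integer translates of $\widehat\omega$. So $X_t$ has bandwidth $p+m$, and likewise $Y_t$ has bandwidth $n+m$. Integrating first in $t$ and using the periodicity of $f$, $X$ and $Y$, we get
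\[
\int_0^1\|X_t\|_2^2\,\rmd t=\int_0^1\|Y_t\|_2^2\,\rmd t=1,
\qquad
\kappa\,x^\top\mb Ty=\int_0^1\!\!\int_{-\delta}^\delta f(t+\theta)X_t(\theta)Y_t(\theta)\,\rmd\theta\,\rmd t .
\]
Now apply Cauchy--Schwarz in $\theta$, then Proposition \ref{prop: constant}(i), then Cauchy--Schwarz in $t$:
\[
\kappa\,|x^\top\mb Ty|\le W\int_0^1\|X_tY_t\|_2\,\rmd t
\le WK_{p+m,n+m}\int_0^1\|X_t\|_2\|Y_t\|_2\,\rmd t\le WK_{p+m,n+m}. \qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

\begin{proposition}\label{prop: upper}
$\E\|\mb G\|\le(1+2\varepsilon)\,K_{p,n}\big(\sqrt{\log M}+3\sqrt{N/M}\big)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem: localization} to $\mb G$, with $m=\varepsilon p$ and $\delta=1/(4M)$. Then $2/(\pi^2m\delta)\le4\varepsilon/\pi^2\le\varepsilon/2$. Since $p\le n$, Proposition \ref{prop: constant}(ii) gives $K_{p+m,n+m}\le\sqrt{1+\varepsilon}\,K_{p,n}$. Therefore
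\[
\|\mb G\|\le\frac{1+\varepsilon/2}{1-\varepsilon/2}\,K_{p,n}W\le(1+2\varepsilon)K_{p,n}W .
\]
To bound $\E W$, let $f$ be the symbol of $\mb G$ and define
\[
J_l:=\Big[\frac{l-1}{2M},\frac{l+1}{2M}\Big],\qquad Q_l:=\Big(\int_{J_l}|f|^2\Big)^{1/2},\qquad l=0,\dots,M .
\]
The $g_k$ are real, so $|f|$ is even and $1$-periodic. The supremum defining $W$ can thus be restricted to $t\in[0,1/2]$. For such $t$, the interval $[t-\delta,t+\delta]$ lies in some $J_l$. Hence
\[
W\le Q_0+Q_M+\max_{0<l<M}Q_l .
\]
As $\E|f(\theta)|^2=N-1$ and $J_l$ has length $1/M$, we have $\E Q_l\le\sqrt{N/M}$ for every $l$. For $0<l<M$, the interval $J_l$ is contained in $[0,1/2]$, so evenness and Parseval's identity give
\[
Q_l^2\le\int_0^{1/2}|f|^2=\frac12\sum_kg_k^2 .
\]
Being a seminorm of $(g_k)$, such a $Q_l$ is therefore $2^{-1/2}$-Lipschitz. By (G1), $\E W\le3\sqrt{N/M}+\sqrt{\log M}$.
\end{proof}

\subsection{Proof of the lower bound}

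\begin{proposition}\label{prop: lower}
$\E\|\mb G\|\ge\sigma\mu_M$, where $\sigma:=\big(\max\{K_{p,n}^2-3\varepsilon p,\,0\}/2\big)^{1/2}$.
\end{proposition}

\begin{proof}
Take $x,y,h$ from Proposition \ref{prop: constant}(iii). For every $t\in\R/\Z$, the vectors $(x_ie(it))_i$ and $(y_je(-jt))_j$ have unit norm. Hence
\[
\|\mb G\|\ge\Re\sum_{i,j}x_ie(it)\,g_{i-j}\,y_je(-jt)=\sum_kg_kh_k\cos(2\pi kt)=:S(t).
\]
Put $\rho(t):=\sum_kh_k^2\cos(2\pi kt)$. Then $\rho(0)\ge K_{p,n}^2$ and $\E S(t)S(s)=\frac12\rho(t-s)+\frac12\rho(t+s)$, so
\begin{equation}\label{increments}
\E(S(t)-S(s))^2=\rho(0)+\tfrac12\rho(2t)+\tfrac12\rho(2s)-\rho(t-s)-\rho(t+s).
\end{equation}
By Parseval's identity, $\int_0^1\rho^2\le\sum_kh_k^4\le\sum_kh_k^2\le p$. By Chebyshev's inequality, the set
\[
\mathcal B:=\{t\in\R/\Z:|\rho(t)|>\varepsilon p\}
\]
has measure at most $1/(\varepsilon^2p)\le1/(2M)$.

Choose $t_1,\dots,t_M$ one after another, so that $2t_l\notin\mathcal B$ and $t_l\pm t_{l'}\notin\mathcal B$ for all $l'<l$. This is possible because doubling and translations preserve Lebesgue measure on $\R/\Z$, so the $2l-1$ conditions on $t_l$ exclude a set of measure at most $(2l-1)/(2M)<1$. By \eqref{increments},
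\[
\E(S(t_l)-S(t_{l'}))^2\ge\max\{K_{p,n}^2-3\varepsilon p,\,0\}=2\sigma^2,\qquad l\ne l' .
\]
Now apply (G2), with $S'_1,\dots,S'_M$ independent centered normal variables of variance $\sigma^2$.
\end{proof}

\subsection{Completion of the proof}

Under \eqref{regime} we have $n/\log n\le p\le n$ for large $n$. So, for fixed $\varepsilon$,
\[
\log M\sim\log n,\qquad N/M=o(\log n).
\]
By Proposition \ref{prop: constant}(ii), $K_{p,n}/\sqrt p=K_{1,n/p}\le1$. Propositions \ref{prop: upper} and \ref{prop: lower} now give
\[
K_{1,n/p}-\sqrt{3\varepsilon}-o(1)\le\frac{\E\|\mb G\|}{\sqrt{p\log n}}\le K_{1,n/p}+2\varepsilon+o(1).
\]
Since $\varepsilon$ is arbitrary, \eqref{goal} follows, and Theorem \ref{main theorem} is proved. \qed

\section{Proof of Theorem \ref{sharp theorem}}\label{sec: sharp}

Put $Z_n:=\|\mb T\|/\sqrt{p\log n}$. Suppose that $Z_n-K_{1,n/p}\to0$ in probability but \eqref{regime} fails. Pass to a subsequence along which $n/(p\log n)\to c\in(0,\infty]$.

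First let $c=\infty$. The $a_k^2$ are independent and uniformly integrable, so by the weak law of large numbers the first row of $\mb T$ has squared norm $(1+o_P(1))n$. Then $Z_n\to\infty$ in probability, which contradicts $K_{1,n/p}\le1$.

Now let $c<\infty$. By Proposition \ref{prop: reduction}, $Z_n$ stays within a bounded $L^\gamma$ distance of a deterministic sequence. That sequence is bounded because $Z_n$ is tight. Hence $Z_n$ is bounded in $L^\gamma$, the variables $Z_n^2$ are uniformly integrable, and
\begin{equation}\label{second moment}
\limsup\E Z_n^2\le1 .
\end{equation}

Fix an integer $L>1/c$. For large $n$, let $\mb T_1$ consist of the columns $j<Lp$ of $\mb T$, and $\mb T_2$ of the columns $j\ge(L+1)p$. They involve disjoint sets of the $a_k$, so they are independent. Let $x$ be a unit top left singular vector of $\mb T_1$, chosen as a measurable function of $\mb T_1$. Each coordinate of $\mb T_2^\top x$ has second moment one, and so
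\[
\E\|\mb T\|^2\ge\E\|\mb T_1^\top x\|_2^2+\E\|\mb T_2^\top x\|_2^2=\E\|\mb T_1\|^2+n-(L+1)p .
\]
Since $\log(Lp)\sim\log n$, Theorem \ref{main theorem} applied to $\mb T_1$ yields $\liminf\E Z_n^2\ge K_{1,L}^2+c$. Finally, in Proposition \ref{prop: constant}(i) take $\phi=\mb 1_{[0,1)}$ and $\psi=L^{-1/2}\mb 1_{[0,L)}$. Their convolution equals $L^{-1/2}$ on $[1,L]$, so $K_{1,L}^2\ge1-1/L>1-c$. This contradicts \eqref{second moment}. \qed

\section{Technical Appendix}

\subsection*{Proof of Proposition \ref{prop: reduction}}

Write $\mb T=\sum_ka_k\mb E_k$, where $\mb E_k$ has ones on the diagonal $i-j=k$ and zeros elsewhere. Note that $\|\mb E_k\|=1$. Below, $C$ denotes constants that depend only on $\gamma$ and $A$.

\paragraph{Step 1. Fluctuations around the mean.}
Let $\mathcal F_k$ be the $\sigma$-algebra generated by the $a_j$ with $j\le k$. Then $\|\mb T\|-\E\|\mb T\|$ is the sum of the martingale differences
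\[
D_k:=\E\big[\|\mb T\|\,\big|\,\mathcal F_k\big]-\E\big[\|\mb T\|\,\big|\,\mathcal F_{k-1}\big]
=\E\big[\|\mb T\|-\|\mb T^{(k)}\|\,\big|\,\mathcal F_k\big],
\]
where $\mb T^{(k)}$ is $\mb T$ with $a_k$ replaced by an independent copy $a_k'$. Thus $\|D_k\|_{L^\gamma}\le\|a_k-a_k'\|_{L^\gamma}\le2A^{1/\gamma}$. The square function inequality of \cite{burkholder73} states that $\|\sum_kD_k\|_{L^\gamma}\le C\|(\sum_kD_k^2)^{1/2}\|_{L^\gamma}$. Together with the triangle inequality in $L^{\gamma/2}$, it gives
\begin{equation}\label{fluctuation}
\big\|\,\|\mb T\|-\E\|\mb T\|\,\big\|_{L^\gamma}\le C\Big(\sum_k\|D_k\|_{L^\gamma}^2\Big)^{1/2}\le C\sqrt N .
\end{equation}

\paragraph{Step 2. Smoothing the norm.}
For $\beta>0$ and $z=(z_k)\in\R^{N-1}$, define
\[
\mb B_k:=\begin{pmatrix}0&\mb E_k\\\mb E_k^\top&0\end{pmatrix},\qquad
\mb H(z):=\beta\sum_kz_k\mb B_k,\qquad
\Phi(z):=\tr e^{\mb H(z)},\qquad
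F(z):=\frac{\log\Phi(z)}\beta .
\]
The symmetric $N\times N$ matrix $\mb H(a)$ has largest eigenvalue $\beta\|\mb T\|$. Hence
\begin{equation}\label{smoothing}
0\le F(a)-\|\mb T\|\le\beta^{-1}\log N ,
\end{equation}
and the same holds for $F(g)-\|\mb G\|$. Iterating Duhamel's formula for the derivative of the matrix exponential, we obtain
\[
\partial_k^r\Phi=\beta^r\,r!\int\tr\big(e^{s_0\mb H}\mb B_ke^{s_1\mb H}\cdots\mb B_ke^{s_r\mb H}\big)\,\rmd s_1\cdots\rmd s_r .
\]
The integral is over the simplex of nonnegative $s_0,\dots,s_r$ with sum one, which has volume $1/r!$. The matrix $e^{s\mb H}$ has Schatten norm of order $1/s$ equal to $\Phi^s$, and $\|\mb B_k\|=1$. By H\"older's inequality for Schatten norms \citep[Section IV.2]{bhatia97}, the integrand is at most $\Phi^{s_0+\dots+s_r}=\Phi$ in absolute value. So $|\partial_k^r\Phi|\le\beta^r\Phi$, and differentiating the logarithm gives
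\[
|\partial_kF|\le1,\qquad|\partial_k^2F|\le2\beta,\qquad|\partial_k^3F|\le6\beta^2 .
\]

\paragraph{Step 3. Replacing the entries.}
Let $\nu:=\min\{\gamma,3\}$. By these bounds, as a function of $z_k$, $F$ differs from its second-order Taylor polynomial at $z_k=0$ by at most
\[
\min\{2\beta z_k^2,\ \beta^2|z_k|^3\}\le2\beta^{\nu-1}|z_k|^\nu .
\]
Take $(g_k)$ independent of $(a_k)$, and replace the $a_k$ by the $g_k$ one at a time. At step $k$, the coefficients of the Taylor polynomial are independent of $a_k$ and $g_k$. These two variables have the same first two moments, so the polynomial terms cancel in expectation. Therefore
\[
|\E F(a)-\E F(g)|\le2\beta^{\nu-1}\sum_k\big(\E|a_k|^\nu+\E|g_k|^\nu\big)\le CN\beta^{\nu-1}.
\]
Choose $\beta=N^{-1/2}\log N$. By \eqref{smoothing}, and because $\nu>2$,
\[
\big|\E\|\mb T\|-\E\|\mb G\|\big|\le\sqrt N+CN^{(3-\nu)/2}(\log N)^{\nu-1}\le C\sqrt N .
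\]
Together with \eqref{fluctuation} and $N\le2n$, this proves the proposition. \qed

\end{document}
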